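# Sharp logarithmic bounds for bisections of trees and tree-like graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ have maximum degree $\Delta$ and a tree decomposition of width $t-1$ in which the bags along some path cover an $r$-fraction of the vertices. Fernandes, Schmidt and Taraz proved that $G$ has a bisection of width $O(t\Delta\log^2(2/r))$. We improve this to $(1+o(1))\frac{t\Delta}{3}\log_3\frac1r$ as $r\to0$. The order of magnitude is optimal for all $t,\Delta\ge4$, and the leading constant is optimal whenever, in addition, $6\mid\Delta$. For trees of maximum degree three we obtain the sharp bound $(1+o(1))\log_3(n/\mathrm{diam})$. We also find a bisection of width at most $t\Delta(4\log_2\frac1r+2)$ in linear time. The sharp constant comes from an entropy–variance argument for sumsets of sparse sets of integers.

## 1. Introduction

Throughout, $G=(V,E)$ is a graph with $n$ vertices and maximum degree at most $\Delta$, and $(T,\mathcal X)$ is a tree decomposition of $G$ whose bags $X_i$ have size at most $t$. Its size is $\|(T,\mathcal X)\|=|V(T)|+\sum_i|X_i|$. The *relative weight of a heaviest path* is
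$$r(T,\mathcal X)=\frac1n\max_{P\text{ path in }T}\Big|\bigcup_{i\in V(P)}X_i\Big|.$$
We write $e(X,Y)$ for the number of edges between disjoint vertex sets $X$ and $Y$, and put
$$b_m(G)=\min\{e(B,V\setminus B):|B|=m\},\qquad \operatorname{MinBis}(G)=b_{\lfloor n/2\rfloor}(G).$$

### Previous results

Repeated use of separators gives $b_m(G)=O(t\Delta\log n)$. For trees, Diks, Djidjev, Sýkora and Vrťo [1] proved $\operatorname{MinBis}(G)=O(\Delta\log n/\log\Delta)$.

Fernandes, Schmidt and Taraz [3, Theorems 3 and 12] obtained a bound independent of $n$. With $x=\log_2(1/r(T,\mathcal X))$, they proved
$$b_m(G)\le \tfrac12t\Delta\,(x^2+9x+8),\tag{1}$$
and they computed such a cut in time $O(\|(T,\mathcal X)\|)$. For a tree with a path on $2^{-x}n$ vertices, they state the bound $\frac12\Delta(x^2+7x+6)$ [3, Section 1.4]. In [4] they extended (1) to partitions into $k$ parts of prescribed sizes, with width at most $\frac12(k-1)t\Delta(x^2+11x+24)$.

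To our knowledge, these are the best known bounds in terms of these parameters. Later work on bisections and tree-width, such as [2], concerns the exact computation of a minimum bisection.

### New results

For $0<r\le1$ put $\ell(r)=\ln\big(2+\ln\frac1r\big)$.

**Theorem 1.** *There is an absolute constant $C$ such that, if $r(T,\mathcal X)\ge r>0$, then for all $0\le m\le n$,*
$$b_m(G)\le\frac{t\Delta}{3}\log_3\frac1r+C\,t\Delta\,\ell(r).$$

**Theorem 2.** *Let $t,\Delta\ge4$ and $0<r\le\frac12$, and put $w=2\lfloor\Delta/2\rfloor+(t-3)\lfloor\Delta/3\rfloor$. There are arbitrarily large connected graphs $G$ of maximum degree at most $\Delta$, with a tree decomposition of width $t-1$ and $r(T,\mathcal X)\ge r$, such that*
$$\operatorname{MinBis}(G)\ge w\Big(\log_3\frac1r-3\Big).$$

We always have $w\ge t(\Delta-2)/3$, and $w=t\Delta/3$ when $6\mid\Delta$. In the latter case, Theorems 1 and 2 determine the extremal bisection width asymptotically as $r\to0$.

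Theorem 1 is an existence result, and our constant $C$ is large. The next theorem has small constants. It improves (1) for every value of $r(T,\mathcal X)$, with the same running time.

**Theorem 3.** *Given $(T,\mathcal X)$ and $0\le m\le n$, one can compute in time $O(\|(T,\mathcal X)\|)$ a set $B$ with $|B|=m$ and*
$$e(B,V\setminus B)\le t\Delta\Big(4\log_2\frac1{r(T,\mathcal X)}+2\Big).$$

For trees the dependence on the degree is better.

**Theorem 4.** *Let $j\ge1$ be an integer.*

(a) *Every $n$-vertex tree $G$ of maximum degree at most $2j+1$ that has a path on at least $rn$ vertices satisfies, for all $m$,*
$$b_m(G)\le j\log_{2j+1}\frac1r+O_j(\ell(r)).$$

(b) *For $0<r\le\frac12$, there are arbitrarily large trees of maximum degree $2j+2$ with a path on at least $rn$ vertices and bisection width at least $j(\log_{2j+1}\frac1r-2)$. For $j=1$ there are such trees of maximum degree three.*

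Thus the optimal coefficient of $\ln\frac1r$ for trees is exactly $1/\ln3$ when $\Delta=3$, and is $(1+O(1/\Delta))\frac{\Delta}{2\ln\Delta}$ in general. We also improve the bound of [4].

**Corollary 5.** *If $r(T,\mathcal X)\ge r>0$, then $V$ has a partition into $k$ parts of any prescribed sizes with at most*
$$(k-1)\Big(\frac{t\Delta}3\log_3\frac1r+O(t\Delta\,\ell(r))\Big)$$
*edges between different parts.*

We do not know whether the error term $\ell(r)$ in these results can be replaced by a constant.

### Method

Theorem 3 refines the density-increment argument of [3]. We charge each round to the increment it actually achieves, so that the costs telescope. Each round still has a constant overhead, so this does not give the sharp constant.

For Theorem 1 we use the heavy path only $K=O(\ell(r))$ times in total. It supplies a sumset $A_1+\dots+A_K$ of sizes that can be cut off cheaply. Approximate cuts then steer the missing size into this sumset, and an entropy potential shows that they need to reduce the error by a total factor of only about $1/r$.

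Using entropy to study sumsets across scales is a familiar idea; see Hochman [5]. The step in Lemma 9 that leaves at most one summand with large variance is in the spirit of the Shapley–Folkman lemma, which is applied to sums of thick sets in [6]. We use no results from those papers.

We use standard separation properties of tree decompositions. For Theorem 3 and Corollary 5 only, we also use the following results.

**Lemma A** ([3, Lemmas 4 and 21]). *For every integer $1\le p\le n$ and every $0<c<1$, there is a set $B$ with $cp<|B|\le p$ and*
$$e(B,V\setminus B)\le t\Delta\Big\lceil\log_2\frac1{1-c}\Big\rceil.$$
*Such a set, and also a path attaining $r(T,\mathcal X)$, can be computed in time $O(\|(T,\mathcal X)\|)$.*

## 2. Spines

The following is a variant of the $P$-labelling of [3].

Consider a linear order of $V$ and a set $R\subseteq V$ containing the first vertex. For $x\in R$, let $S(x)$ consist of the vertices after $x$ and before the next vertex of $R$, or of all vertices after $x$ if there is no next one. The nonempty sets $S(x)$ are the *gaps*.

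The order and the set $R$ form a *spine of cost $D$* if, for every $x\in R$, some set $F_x$ of at most $D$ edges contains all edges joining two different sets among
$$\{\text{vertices before }x\},\qquad\{x\},\qquad S(x),\qquad\{\text{vertices after }\{x\}\cup S(x)\}.$$

If $G$ is a tree, any path in $G$ gives a spine of cost $\Delta$. Take $R$ to be the vertex set of the path, list each path vertex $x$ followed by the vertices hanging from it, and let $F_x$ be the set of edges at $x$.

**Lemma 6.** *Let $R\neq\emptyset$ be the union of the bags on a path $P$ of $T$. Then $G$ has a spine of cost $t\Delta$ with this set $R$.*

*Proof.* Write $P=p_1\dots p_h$. After shortening $P$, we may assume $X_{p_1}\ne\emptyset$. Let $T_j$ be the component of $T-E(P)$ containing $p_j$, and put
$$R_j=X_{p_j}\setminus\bigcup_{i<j}X_{p_i},\qquad S_j=\Big(\bigcup_{i\in V(T_j)}X_i\Big)\setminus R.$$
These sets partition $V$. List them in the order $R_1,S_1,R_2,S_2,\dots$.

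For $x\in R_j$, let $F_x$ be the set of edges meeting $X_{p_j}$. This bag contains $R_j$, and it separates the three sets $\bigcup_{i<j}(R_i\cup S_i)$, $S_j$ and $\bigcup_{i>j}(R_i\cup S_i)$ from one another. It remains to check that $F_x$ contains all edges leaving $S(x)$.

If $S(x)\neq\emptyset$, then $S(x)=S_j\cup\dots\cup S_k$ for some $k\ge j$ with $R_{j+1},\dots,R_k$ empty. For $j\le i\le k$ we then have $X_{p_i}\subseteq X_{p_j}$. Since all neighbours of $S_i$ lie in $S_i\cup X_{p_i}$, the claim follows. ∎

The *atoms* of a spine are the gaps and the singletons in $R$. Call a nonempty union $Z$ of atoms *admissible* if it contains $x$ whenever it contains a gap $S(x)$. We view $Z$ as a cycle, in the inherited order. No two gaps are consecutive on this cycle. The set $V$ is admissible, and so is every arc of an admissible set whose two ends lie in $R$.

The definition of a spine gives the following fact.

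> $(*)$ Split the cycle $Z$ into arcs at some places between atoms. For each place take the set $F_x$, where $\{x\}$ or $S(x)$ is the atom before that place. These sets contain all edges joining different arcs. The two ends of a gap use the same set $F_x$.

## 3. The linear-time bound

*Proof of Theorem 3.* Take the spine of cost $D=t\Delta$ given by a heaviest path. We prove the following by induction on $N=|Z|$; the case $Z=V$ is the required bound.

**Claim.** *Let $Z$ be admissible, $\rho=|R\cap Z|/|Z|$, and $0\le m\le |Z|$. Then some $B\subseteq Z$ has $|B|=m$ and $e(B,Z\setminus B)\le D(4\log_2\frac1\rho+2)$.*

Assume $0<m<N$. Identify the cycle $Z$ with $\mathbb Z_N$, and put $A=R\cap Z$. If $x,x+m\in A$ for some $x$, take $B=\{x+1,\dots,x+m\}$. By $(*)$, this cuts at most $2D$ edges.

Otherwise $A$ and $A+m$ are disjoint. Colour their points red and blue, respectively. Ignoring uncoloured points, let $U_1,\dots,U_{2k}$ be the maximal monochromatic runs in cyclic order. Let $z_i$ be the number of points on the arc from the first to the last point of $U_i$, inclusive. Let $g_i$ be the number of points strictly between $U_i$ and $U_{i+1}$.

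The arc spanned by $U_i$ lies between two consecutive points of the other colour, and there are $s_i=g_{i-1}+z_i+g_i$ points strictly between those two. We have
$$\sum_i(s_i+z_i)=2N,\qquad\sum_i|U_i|=2\rho N.$$
Hence some $i$ satisfies $|U_i|\ge\rho(s_i+z_i)$. Write $s=s_i$ and $z=z_i$.

Shifting the blue points back by $m$, we obtain an arc $Z'$ of size $z$ with both ends in $A$, and a gap $S$ of size $s\ge z$, such that $Z'+m\subseteq S$ or $Z'-m\subseteq S$. Moreover,
$$\rho':=\frac{|R\cap Z'|}{z}\ge\rho\Big(1+\frac sz\Big).\tag{2}$$
If $S$ met $Z'$, it would be a proper subset of $Z'$, contrary to $s\geq z$. Thus the two sets are disjoint, and $z\le N/2$.

Suppose $Z'+m\subseteq S$; the other case is its mirror image. Let $B_1$ be the arc strictly after $Z'$ and before $S$, and put $m'=m-|B_1|$. Then $z\le m'\le s$.

We next find $B_2\subseteq S$ with $m'-z\le|B_2|\le m'$. Put
$$p=\min\{m',\,s-m'+z\},\qquad\text{so that}\qquad z\le p\le\frac{s+z}2.$$
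By complementing within $S$ if necessary, it suffices to find a subset of $S$ whose size lies in $[p-z,p]$. If $p=z$, take the empty set. Otherwise apply Lemma A to $G[S]$ with $c=1-z/p$. In both cases,
$$e(B_2,S\setminus B_2)\le D\Big\lceil\log_2\frac pz\Big\rceil\le Dg,\qquad\text{where } g:=\log_2\Big(1+\frac sz\Big)\ge1.$$

Apply the induction hypothesis to $Z'$ to obtain $B_3\subseteq Z'$ of size $m'-|B_2|\in[0,z]$. Then $B=B_1\cup B_2\cup B_3$ has size $m$. By $(*)$, splitting $Z$ at the ends of $Z'$ and $S$ cuts at most $3D$ edges. By (2),
$$e(B,Z\setminus B)\le 3D+Dg+D\Big(4\log_2\frac1\rho-4g+2\Big)\le D\Big(4\log_2\frac1\rho+2\Big).$$
This proves the claim.

A heaviest path and its spine can be computed in linear time. Apart from the use of Lemma A, a round takes time $O(|Z|)$, and $|Z|$ at least halves in each round. For a gap $S_j\cup\dots\cup S_k$ as in Lemma 6, Lemma A needs only the part of the decomposition on the nodes of $T_j,\dots,T_k$. These parts are disjoint for different gaps, and each gap is used at most once. The total time is therefore $O(\|(T,\mathcal X)\|)$. ∎

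## 4. Approximate cuts at the optimal rate

The next two lemmas reduce an error by some factor $q$, at a cost proportional to $\log q$. They are the source of the leading constants.

**Lemma 7.** *For every $U\subseteq V$ and every real $0<a\le|U|$, there are $X\subseteq U$ and $q\in[\frac{27}{25},27]$ with*
$$\big||X|-a\big|\le\frac aq+t,\qquad e(X,U\setminus X)\le\frac{t\Delta}3\log_3q.$$

*Proof.* Restrict the bags to $U$ and root $T$. Let $Y_i$ be the union of the bags in the subtree of $i$. Choose a lowest node $i$ with $|Y_i|\ge a$, and let $Z$ be its bag. The sets $Y_{i'}\setminus Z$, for the children $i'$ of $i$, are disjoint and have size less than $a$. In $G[U]$, every edge leaving one of them ends in $Z$.

If their union has size at most $a$, take it as $X$, with $q=27$. Otherwise add these sets one at a time until the total size first exceeds $a$. Let $U_2$ be the last set added, let $U_1$ be the union of the earlier ones, and put $U_0=U\setminus(U_1\cup U_2\cup Z)$. The numbers
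$$\varepsilon_0=\frac{|U_1|+|U_2|}a-1,\qquad\varepsilon_1=1-\frac{|U_1|}a,\qquad\varepsilon_2=1-\frac{|U_2|}a$$
are nonnegative and sum to $1$.

Consider the candidates $W_0=U_1\cup U_2\cup Z$, $W_1=U_1$ and $W_2=U_2$. For $h=0,1,2$,
$$\big||W_h|-a\big|\le\varepsilon_ha+t,\qquad e(W_h,U\setminus W_h)=e(U_h,Z),$$
and $\sum_he(U_h,Z)\le t\Delta$.

If some $\varepsilon_h\le1/27$, take $X=W_h$ and $q=27$. Otherwise all $\varepsilon_h$ lie in $(1/27,25/27)$. Since $\varepsilon_0\varepsilon_1\varepsilon_2\le1/27$,
$$\sum_h\frac{t\Delta}3\log_3\frac1{\varepsilon_h}\ge t\Delta\ge\sum_he(U_h,Z).$$
Thus $X=W_h$ and $q=1/\varepsilon_h$ work for some $h$. ∎

**Lemma 8.** *Let $G$ be a tree of maximum degree at most $\Delta=2j+1\ge3$. For every $U\subseteq V$ and every real $0<a\le|U|$, there are $X\subseteq U$ and $q\in[\Delta^{1/j},\Delta]$ with*
$$\big||X|-a\big|\le\frac aq+1,\qquad e(X,U\setminus X)\le j\log_\Delta q.$$

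*Proof.* Add edges to $G[U]$ to obtain a tree of maximum degree at most $\Delta$, and root it. Choose a lowest vertex $v$ whose subtree has at least $a$ vertices. Let $x_1\ge x_2\ge\cdots$ be the sizes of its child subtrees; each is less than $a$. If their sum is at most $a$, take the subtree of $v$ and $q=\Delta^{1/j}$.

Otherwise, for some $i\ge1$ and $\varepsilon,\varepsilon'\ge0$,
$$x_1+\dots+x_i=(1-\varepsilon)a,\qquad x_1+\dots+x_{i+1}=(1+\varepsilon')a.$$
From $ix_{i+1}\le x_1+\dots+x_i$ we get
$$(i+1)\varepsilon+i\varepsilon'\le1.\tag{3}$$
Let $W_h$ be the union of the first $h$ child subtrees, together with $v$ if $h>j$. It is left by at most $c_h=\min\{h,j\}$ edges, because $\Delta-h\le j$ when $h>j$.

Put $\alpha=\Delta^{-1/j}$. We claim that
$$(i+1)\alpha^{c_i}+i\alpha^{c_{i+1}}\ge1.\tag{4}$$
For $i\ge j$, the left side equals $(2i+1)/\Delta\ge1$. For $i<j$, put $h=i+1$ and $\beta=(2h+1)^{-1/h}$. Since $\ln(2h+1)/h$ decreases in $h$, we have $\alpha\ge\beta$. So the left side of (4) is at least
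$$h\beta^{h-1}+(h-1)\beta^h=\frac{h/\beta+h-1}{2h+1}.$$
This is at least $1$ exactly when $(1+2/h)^h\le2h+1$. That inequality holds for $h=2,3$ by inspection, and for $h\ge4$ because $\mathrm e^2<9$.

By (3) and (4), either $\varepsilon\le\alpha^{c_i}$ or $\varepsilon'\le\alpha^{c_{i+1}}$. Take $X=W_h$ and $q=\alpha^{-c_h}$, with $h=i$ or $h=i+1$ accordingly. ∎

## 5. An entropy potential for sumsets

This section involves no graphs. We write $H$ for Shannon entropy, with natural logarithms. For a finite nonempty set $P\subset\mathbb Z$, let $\mu(P)$ and $\operatorname{Var}P$ be the mean and variance of the uniform distribution on $P$, and let $\operatorname{diam}P=\max P-\min P$.

Fix real numbers $Q\ge2$ and $M\ge1$, and put
$$\Lambda=\mathrm e^7Q,\qquad\eta=(2M+4)\mathrm e^{-M},\qquad K=\big\lceil\max\{96\Lambda^2,\,4\Lambda(M+1)\}\big\rceil.\tag{5}$$
Let $A_1,\dots,A_K\subset\mathbb Z$ be finite and nonempty, and write $\mathcal A=A_1+\dots+A_K$.

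A *state* consists of nonempty sets $P_i\subseteq A_i$ and a *radius* $\sigma>0$ such that
$$\operatorname{diam}P_i\le\frac\sigma\Lambda\quad\text{for all }i,\qquad\sum_i\operatorname{Var}P_i\le\Big(\frac\sigma\Lambda\Big)^2.$$
Its *centre* and *potential* are
$$c=\sum_i\mu(P_i),\qquad\Phi=\frac1K\sum_i\ln|P_i|-\ln\sigma.$$
The state *covers* $y$ if $|y-c|\le\sigma$.

Our goal is Lemma 11: if an integer outside $\mathcal A$ lies within $\sigma/q$ of the centre, then it is covered by a state whose potential is larger by almost $\ln q$. We first treat targets that are exactly a mean.

**Lemma 9.** *Let $y\in\mathbb Z\setminus\mathcal A$. Let $\xi_i\in A_i$ be independent random variables with $\sum_i\mathbb E\xi_i=y$. Then some state covering $y$ has potential at least*
$$\frac1K\sum_iH(\xi_i)-\frac12\ln\sum_i\operatorname{Var}\xi_i-5.$$

*Proof.* Let $\mathcal P$ be the compact set of tuples $(\nu_1,\dots,\nu_K)$ of probability distributions on $A_1,\dots,A_K$ whose means sum to $y$. For such a tuple, write $a_i$ and $V_i$ for the means and variances, and put $\mathsf H=\sum_iH(\nu_i)$ and $\mathsf V=\sum_iV_i$.

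A sum of independent samples from the $\nu_i$ has mean $y$ and is always an integer different from $y$. Hence $\mathsf V\ge1$ on $\mathcal P$, and
$$\Psi_\gamma=\mathsf H-\frac\gamma2\ln\mathsf V$$
is jointly continuous in the tuple and in $\gamma$.

*Step 1: some maximizer of $\Psi_K$ satisfies*
$$\sum_i\sqrt{V_i}\le2\sqrt{\mathsf V}.\tag{6}$$

Let $\gamma>K$ and take a maximizer of $\Psi_\gamma$. Put $v_i=\gamma V_i/\mathsf V$, and relabel so that $v_1$ is largest. Since $\sum_iv_i=\gamma>K$, we have $v_1>1$.

For real numbers $\theta_i$ with $\sum_i\theta_iv_i=0$ and for small $|u|$, define
$$\nu_i^u(x)=\nu_i(x)\big(1+u\theta_i(x-a_i)\big).$$
This is a probability distribution with mean $a_i+u\theta_iV_i$, so the perturbed tuple lies in $\mathcal P$. Differentiating twice at $u=0$ gives
$$\mathsf H''=-\sum_i\theta_i^2V_i,\qquad\mathsf V''=-2\sum_i\theta_i^2V_i^2.$$
We have $(\ln\mathsf V)''\le\mathsf V''/\mathsf V$, and $\Psi_\gamma''\le0$ by maximality. It follows that
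$$\sum_i\theta_i^2v_i(v_i-1)\le0.$$

Let $W=\sum_{i\ge2}v_i$, and choose $\theta_1=-W$ and $\theta_i=v_1$ for $i\ge2$. By Cauchy–Schwarz and $v_1+W>K$,
$$W^2v_1(v_1-1)\le v_1^2\sum_{i\ge2}(v_i-v_i^2)\le v_1^2W\Big(1-\frac W{K-1}\Big)\le v_1^2W\,\frac{v_1-1}{K-1}.$$
Thus $W\le v_1/(K-1)$. Cauchy–Schwarz now gives $\sum_{i\ge2}\sqrt{V_i}\le\sqrt{V_1}$, which implies (6). Finally let $\gamma\downarrow K$ and take a limit point of the maximizers. It maximizes $\Psi_K$ and satisfies (6).

*Step 2: passing to a state.* Replacing the distributions of the $\xi_i$ by this maximizer does not decrease the bound to be proved. So assume that they satisfy (6).

Put $s=\sqrt{\mathsf V}$ and define
$$J_i(x)=\Big\lfloor\frac{K(x-a_i)}s+\frac12\Big\rfloor.$$
By Gibbs' inequality, every integer-valued random variable $J$ satisfies
$$H(J)\le\mathbb E|J|+\ln\sum_{k\in\mathbb Z}\mathrm e^{-|k|}\le\mathbb E|J|+1.$$
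Together with (6), this yields
$$\sum_iH(J_i(\xi_i))\le\sum_i\Big(\frac{K\sqrt{V_i}}s+\frac32\Big)\le\frac72K.$$

Define the random sets and radius
$$P_i=\{x\in A_i:J_i(x)=J_i(\xi_i)\},\qquad\sigma=s+\Big|\sum_i\xi_i-y\Big|.$$
Each $P_i$ has diameter at most $s/K$, so $\sum_i\operatorname{Var}P_i\le s^2/K$. Since $K\ge\Lambda^2$ and $\sigma\ge s$, these data always form a state. Its centre is within $s$ of $\sum_i\xi_i$, so it covers $y$. Moreover,
$$\mathbb E\ln|P_i|\ge H(\xi_i\mid J_i(\xi_i))=H(\xi_i)-H(J_i(\xi_i)),\qquad\mathbb E\ln\sigma\le\ln\mathbb E\sigma\le\ln(2s).$$
Hence $\mathbb E\Phi\ge\mathsf H/K-\ln s-\frac72-\ln2$, and some outcome is as required. ∎

The next lemma concentrates a set. Any loss of cardinality is compensated, up to $\eta$, by a shift of the mean in a prescribed direction.

**Lemma 10.** *For every finite nonempty $P\subset\mathbb Z$ and every $\lambda>0$, there is a nonempty $P'\subseteq P$ such that*
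$$\operatorname{diam}P'\le\frac{M+1}\lambda,\qquad\operatorname{Var}P'\le\frac6{\lambda^2},\qquad\mu(P')\ge\mu(P)-\frac\eta\lambda,$$
*and*
$$\ln|P'|+\lambda\mu(P')\ge\ln|P|+\lambda\mu(P)-\eta.\tag{7}$$

*Proof.* Choose a nonempty $P^*\subseteq P$ maximizing $\ln|P^*|+\lambda\mu(P^*)$. Then $\mu(P^*)\ge\mu(P)$. For $x$ uniform in $P^*$, let $Y=\lambda(x-\mu(P^*))$.

Comparing $P^*$ with its subset $\{Y\ge u\}$ gives $\Pr(Y\ge u)\le\mathrm e^{-u}$ for all $u\geq0$. If $N=|P^*|\ge2$, comparing $P^*$ with $P^*\setminus\{x\}$ gives
$$\frac{-Y(x)}{N-1}\le\ln\frac N{N-1}\le\frac1{N-1}.$$
Thus $Y\ge-1$, which also holds when $N=1$. Integrating the tail bound, we obtain
$$\mathbb EY^2\le3,\qquad\mathbb E\big[Y\mathbf 1_{Y>M}\big]\le(M+1)\mathrm e^{-M}.$$

Let $P'=\{Y\le M\}$ and $p=\Pr(Y>M)\le\mathrm e^{-M}<\frac12$. The diameter bound is immediate, and $\lambda^2\operatorname{Var}P'\le\mathbb EY^2/(1-p)\le6$. Since $\mathbb EY=0$,
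$$\lambda\big(\mu(P')-\mu(P^*)\big)\ge-2(M+1)\mathrm e^{-M}.$$
Also $\ln|P'|-\ln|P^*|=\ln(1-p)\ge-2\mathrm e^{-M}$. The remaining two assertions follow. ∎

**Lemma 11.** *Consider a state with centre $c$, radius $\sigma$ and potential $\Phi$. Let $1\le q\le Q$, and let $y\in\mathbb Z\setminus\mathcal A$ satisfy $|y-c|\le\sigma/q$. Then some state covering $y$ has potential at least $\Phi+\ln q-2\eta$.*

*Proof.* By reflection, assume $y\ge c$. Put $\tau=\sigma/q$ and $\lambda=K/(2\tau)$. Apply Lemma 10 to each $P_i$ to obtain $P_i'$. Write $c'=\sum_i\mu(P_i')$ and $d=c'-c$. Then
$$d\ge-2\tau\eta,\qquad\frac1K\sum_i\ln|P_i'|\ge\frac1K\sum_i\ln|P_i|-\frac d{2\tau}-\eta.\tag{8}$$
By (5), we also have
$$\operatorname{diam}P_i'\le\frac{2\tau(M+1)}K\le\frac\tau{2\Lambda},\qquad\sum_i\operatorname{Var}P_i'\le\frac{24\tau^2}K\le\Big(\frac\tau{2\Lambda}\Big)^2.\tag{9}$$

*Case 1: $c'\le y$.* Put $\sigma'=(1+\eta)\tau-d/2$. Since $d\le y-c\le\tau$, we have $\sigma'\ge\tau/2$. By (9), the sets $P_i'$ with radius $\sigma'$ form a state. By (8),
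$$0\le y-c'\le\tau-d\le\sigma',$$
so this state covers $y$. Finally, $\ln\sigma'\le\ln\tau+\eta-d/(2\tau)$. Together with (8), this shows that the potential is at least $\Phi+\ln q-2\eta$.

*Case 2: $c'>y$.* Replace the sets $P_i$ by $P_i'$ one at a time. At some index the sum of the means passes from at most $y$ to more than $y$. At that index, take a mixture of the uniform distributions on $P_i$ and $P_i'$ that makes the sum of the means exactly $y$. At earlier indices use the uniform distribution on $P_i'$, and at later indices the one on $P_i$. Let $\xi_1,\dots,\xi_K$ be independent with these distributions.

By (7) and concavity of entropy,
$$H(\xi_i)+\lambda\mathbb E\xi_i\ge\ln|P_i|+\lambda\mu(P_i)-\eta$$
for every $i$. Since $\lambda(y-c)\le K/2$, summation gives
$$\frac1K\sum_iH(\xi_i)\ge\frac1K\sum_i\ln|P_i|-\frac12-\eta.$$
The earlier indices have total variance at most $(\sigma/\Lambda)^2$ by (9), and so do the later ones by the definition of a state. The mixture is supported on a set of diameter at most $\sigma/\Lambda$. Hence $\sum_i\operatorname{Var}\xi_i\le3(\sigma/\Lambda)^2$.

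Lemma 9 now gives a state covering $y$ with potential at least
$$\Phi+\ln\Lambda-\tfrac12\ln3-\tfrac{11}2-\eta\ \ge\ \Phi+\ln Q-\eta.\qquad∎$$

## 6. From approximate cuts to exact cuts

**Proposition 12.** *Let $Q\ge2$, $s\ge1$ and $\kappa\ge0$. Suppose $G$ has a spine of cost $D\ge s\Delta$ with $|R|\ge rn$. Suppose also that, for every $U\subseteq V$ and every real $0<a\le|U|$, there are $X\subseteq U$ and $q\in[1+1/Q,Q]$ with*
$$\big||X|-a\big|\le\frac aq+s,\qquad e(X,U\setminus X)\le\kappa\ln q.$$
*Then, for all $m$,*
$$b_m(G)\le\kappa\ln\frac1r+O_Q\big((\kappa+D)\ell(r)\big).$$

*Proof.* By complementation, assume $1\le m\le n/2$. Put
$$L=\ln\frac1r,\qquad\delta=\frac1{6Q(L+2)},\qquad\omega=\frac{Qs}\delta.$$
Choose $M\ge1$ with $M=O_Q(\ell(r))$ so that $\eta\le\delta$ in (5). Then $K=O_Q(\ell(r))$.

**Corrections.** Given $B\subseteq Y\subseteq V$ and a real target $z\in[0,|Y|]$, there are $B'\subseteq Y$ and $q\in[1+1/Q,Q]$ with
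$$\big||B'|-z\big|\le\frac{\big||B|-z\big|}q+s,\qquad e(B',Y\setminus B')\le e(B,Y\setminus B)+\kappa\ln q.\tag{10}$$
Indeed, if $|B|<z$, apply the hypothesis to $U=Y\setminus B$ and $a=z-|B|$, and add $X$ to $B$. If $|B|>z$, apply it to $U=B$ and $a=|B|-z$, and remove $X$. If $|B|=z$, change nothing and take $q=Q$.

**The sumset.** Identify $V$ with $\{1,\dots,n\}$ in the order of the spine.

Suppose first that $rm\ge2K$, and put $k=\lfloor rm/(2K)\rfloor$. Divide $R$ into groups of $k$ consecutive elements, discarding the remainder. There are at least $\lfloor2Kn/m\rfloor\ge Kn/m$ groups, and they span disjoint intervals. The $K$ shortest of these intervals, $I_1,\dots,I_K$, therefore have total size at most $m$. Put
$$A_i=\{x-\min I_i:x\in R\cap I_i\}.$$
If $rm<2K$, put $I_i=\emptyset$ and $A_i=\{0\}$ instead. In both cases,
$$\sum_i|I_i|\le m,\qquad A_i\subseteq[0,|I_i|],\qquad|A_i|\ge\frac{rm}{4K}.$$
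Let $Y=V\setminus\bigcup_iI_i$, so that $|Y|\ge m$. As before, let $\mathcal A=A_1+\dots+A_K$.

**Steering towards the sumset.** We maintain a set $B\subseteq Y$ and a state covering the missing size $y=m-|B|$. Start with $B=\emptyset$, $P_i=A_i$ and $\sigma=\Lambda m$. This is a state covering $m$, and its potential is at least $-L-\ln(4K\Lambda)$.

As long as $y\notin\mathcal A$ and $\sigma>\omega$, perform the following round. The centre $c$ lies in $[0,m]$, so we may apply (10) in $Y$ with target $m-c$. The new value of $y$ satisfies
$$|y-c|\le\frac\sigma q+s\le\frac{(1+\delta)\sigma}q.$$
If now $y\in\mathcal A$, stop. Otherwise apply Lemma 11 with $q/(1+\delta)\in[1,Q]$ to obtain the next state. Since $\ln q\ge1/(2Q)$, the potential increases by at least
$$\ln q-3\delta\ge\frac{L+1}{L+2}\ln q.$$

At the start of every round we have $|P_i|\le\sigma/\Lambda+1$ and $\sigma>\omega\ge2$, so the potential is at most $0$. Thus the process stops. Counting the last round separately, the factors $q$ of all rounds satisfy
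$$\sum\ln q\le\frac{L+2}{L+1}\big(L+\ln(4K\Lambda)\big)+\ln Q\le L+O_Q(\ell(r)).$$
By (10), the resulting set satisfies
$$e(B,Y\setminus B)\le\kappa L+O_Q(\kappa\,\ell(r)).\tag{11}$$

**Using the sumset.** When the process stops, there are $a_i\in A_i$ with $|y-\sum_ia_i|\le2\omega$. This is clear if $y\in\mathcal A$. Otherwise the final state covers $y$ and has $\sigma\le\omega$, and its variance bound gives an element of $P_1+\dots+P_K$ within $\sigma$ of its centre.

Add to $B$ the first $a_i$ vertices of each $I_i$. Now $\big||B|-m\big|\le2\omega$. Every cut edge not counted in (11) lies in a set $F_x$, where $x$ is one of
$$\min I_i,\qquad\min I_i+a_i,\qquad\max I_i$$
for some nonempty $I_i$. All these vertices lie in $R$, so there are at most $3KD$ such edges.

**Removing the remaining error.** Apply (10) repeatedly in the whole vertex set $V$, with target $m$. While the error exceeds $4Qs$, each step multiplies it by at most
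$$\frac Q{Q+1}+\frac1{4Q}\le1-\frac1{4Q}.$$
Since $\omega/s=6Q^2(L+2)$, after $O_Q(\ell(r))$ steps the error is at most $4Qs$. Each step costs at most $\kappa\ln Q$ edges. Finally, move at most $4Qs$ arbitrary vertices across the cut to obtain $|B|=m$. This costs at most $4Qs\Delta\le4QD$ edges. Adding all the costs proves the proposition. ∎

*Proof of Theorem 1.* By Lemmas 6 and 7, Proposition 12 applies with $Q=27$, $s=t$, $D=t\Delta$ and $\kappa=t\Delta/(3\ln3)$. ∎

*Proof of Theorem 4(a).* Put $\Delta=2j+1$, and note that $\Delta^{1/j}\ge1+1/\Delta$. By Lemma 8, Proposition 12 applies to the spine given by the path, with $Q=D=\Delta$, $s=1$ and $\kappa=j/\ln\Delta$. ∎

*Proof of Corollary 5.* Following [4], we cut off one part at a time without lowering the density of the heavy path in the remainder. Take the spine of cost $D=t\Delta$ given by a heaviest path. Let $\rho=|R|/n\ge r$, and let $0<m<n$ be the size of the next part.

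A cyclic interval of $m$ vertices contains $\rho m$ vertices of $R$ on average, and this count changes by at most one when the interval is shifted by one. So some such interval $I$ contains exactly $\lfloor\rho m\rfloor$ vertices of $R$.

At most two gaps $S$ meet $I$ without being contained in it. For each, put $p=|I\cap S|$, and replace $I\cap S$ by a subset of $S$ with size in $[p,2p]$ that cuts at most $D$ edges of $G[S]$. If $2p\ge|S|$, use $S$ itself. Otherwise use Lemma A with size parameter $2p$ and $c=\frac12$. The resulting set $U$ satisfies $m\le|U|\le2m$, and $(*)$ gives $e(U,V\setminus U)\le6D$.

The decomposition restricted to $U$ has a path of relative weight at least
$$\frac{\max\{1,\lfloor\rho m\rfloor\}}{2m}\ge\frac r4.$$
Applying Theorem 1 to $G[U]$ gives $B\subseteq U$ with $|B|=m$ and
$$e(B,V\setminus B)\le\frac{t\Delta}3\log_3\frac1r+O(t\Delta\,\ell(r)).$$
Since $|R\setminus B|\ge\rho(n-m)$, the decomposition restricted to $V\setminus B$ still has a path of relative weight at least $r$. Repeat this at most $k-1$ times. ∎

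## 7. Lower bounds

Let $q=2j+1$. We use two kinds of rooted trees $\Gamma_h$ with $q^h$ leaves:

- the complete $q$-ary tree of height $h$;
- for $q=3$, its *binary version*, in which every inner vertex receives a new child that adopts two of its three original children.

**Lemma 13.** *Colour the vertices of $\Gamma_h$ black and white, with $c$ bichromatic edges. Let $f$ be the fraction of leaves that are black. Then*
$$c\ge j\Big(\log_q\frac1{|1-2f|}-1\Big).$$
*If $c$ stays bounded as $h\to\infty$, then the fraction of inner vertices that are black is $f+o(1)$.*

*Proof.* The indicator function of the black set is a constant $\epsilon\in\{0,1\}$ plus a signed sum of the indicators of the $c$ subtrees below bichromatic edges. A subtree with $k$ leaves has $(k-1)/(q-1)$ inner vertices, or $k-1$ in the binary version. This proves the second assertion.

Counting leaves in the same way gives
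$$f=\epsilon+\sum_{i=1}^hd_iq^{-i}.$$
Here each bichromatic edge contributes $\pm1$ to one of the integers $d_i$; in the binary version it may instead contribute $\pm2$. Define odd integers by $x_0=1-2\epsilon$ and $x_i=qx_{i-1}-2d_i$. Then $x_h=q^h(1-2f)$.

For odd $x$, let $\psi(x)$ count the numbers $aq^k\le|x|$ with $a\in\{3,5,\dots,q\}$ and $k\ge0$. Then
$$\psi(qx)=\psi(x)+j,\qquad0\le\psi(x)\le j(\log_q|x|+1).$$
Changing $x$ by $2$ changes $\psi$ by at most one. For $q=3$ the numbers counted are $3,9,27,\dots$, so the same holds for a change by $4$. Therefore
$$jh-c\le\psi(x_h)\le j\big(h+\log_q|1-2f|+1\big).\qquad∎$$

In both constructions below, we start with a graph $G_0$ on $n_0$ vertices, where $n_0\to\infty$ as $h\to\infty$. We attach a pendant path with $\lceil rn_0/(1-r)\rceil$ new vertices, so that this path contains at least an $r$-fraction of all vertices. In any bisection of the resulting graph, the fraction $f_0$ of black vertices in $G_0$ satisfies
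$$|1-2f_0|\le\frac r{1-r}+o(1)\le2r+o(1).\tag{12}$$

*Proof of Theorem 4(b).* Let $G_0=\Gamma_h$, using the binary version to obtain maximum degree three when $j=1$. Attach the path at the root. Consider a bisection of width $c$. We may assume $c\le j\log_q(1/r)$, so $c$ is bounded independently of $h$. By Lemma 13 and (12), $|1-2f|\le3r$ for large $h$. Lemma 13 then gives $c\ge j(\log_q\frac1r-2)$. ∎

*Proof of Theorem 2.* Put $\alpha=\lfloor\Delta/2\rfloor$ and $\beta=\lfloor\Delta/3\rfloor$. Let $w_1=w_2=\alpha$ and $w_3=\dots=w_{t-1}=\beta$, so that $\sum_iw_i=w$. We replace each edge of a binary tree by a long "cable" carrying $w$ edge-disjoint paths.

**Segments and cables.** A *segment* has entry vertices $x_1,\dots,x_{t-1}$, exit vertices $y_1,\dots,y_{t-1}$, and further vertices $z_1,\dots,z_{t-2}$. Its edges are as follows.

- Consecutive vertices in the sequence $x_{t-1},z_1,\dots,z_{t-2},y_{t-1}$ are joined by $\beta$ paths of length two with new middle vertices.
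- For $i\le t-2$, the vertices $x_i$ and $y_i$ are joined by $w_i$ paths of length two. One has middle vertex $z_i$, and the others have new middle vertices.

A segment is connected. It contains $w$ edge-disjoint paths, of which $w_i$ join $x_i$ to $y_i$. The vertices $x_i$ and $y_i$ have degree $w_i$ in the segment, and each $z_i$ has degree $2\beta+2\le\Delta$.

A segment has a tree decomposition of width $t-1$. Start with the set of entries. Replace $x_{t-1}$ by $z_1$, then $x_1$ by $y_1$, then $z_1$ by $z_2$, then $x_2$ by $y_2$, and so on, finally replacing $z_{t-2}$ by $y_{t-1}$. For each replacement, take a bag consisting of the current set and the new vertex. Each remaining middle vertex has both neighbours in a common bag, and receives a pendant bag of size three.

A *cable* consists of $N=\lceil w\log_3(1/r)\rceil$ segments in series, with $y_i$ of each segment identified with $x_i$ of the next.

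**The graph.** Let $\Gamma_h$ be the binary version. At each vertex $v$ of $\Gamma_h$, number the incident edges $1,\dots,\deg v$, and create $t$ vertices
$$a_{12},\ a_{13},\ a_{23},\ u_1,\dots,u_{t-3}.$$
Omit $a_{23}$ if $v$ is a leaf. Replace each edge of $\Gamma_h$ by a cable. If the edge has number $k$ at $v$, identify the end vertices of the cable at $v$, in order, with the two $a$-vertices whose index contains $k$, followed by $u_1,\dots,u_{t-3}$.

This gives a connected graph $G_0$. Attach the pendant path to the vertex $u_1$ at the root, and call the result $G$. Since $2\alpha\le\Delta$ and $3\beta\le\Delta$, all degrees are at most $\Delta$.

Join the decompositions of the segments along each cable, and join the cables through one bag for each vertex of $\Gamma_h$. Add a path of bags for the pendant path. The resulting decomposition has width $t-1$ and $r(T,\mathcal X)\ge r$.

**Its bisection width.** Consider a bisection of width $c$; we may assume $c<N$. Then every cable contains a segment with no cut edge, and this segment is monochromatic. Select one such segment in each cable, and give its colour to the corresponding edge of $\Gamma_h$. Colour each vertex of $\Gamma_h$ with a most frequent colour among its incident edges.

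Suppose a vertex $v$ of degree three has incident edges of both colours. Say that edge $1$ differs from edges $2$ and $3$. There are $w$ edge-disjoint paths from the selected segment of cable $1$ to the selected segments of the other two cables:

- $\alpha$ paths through $a_{12}$ into cable $2$;
- $\alpha$ paths through $a_{13}$ into cable $3$;
- $\beta$ paths through each $u_i$ into cable $2$.

Each of these paths contains a cut edge. They use only the segments between $v$ and the selected segments, so the families for different vertices $v$ are edge-disjoint. Thus there are at most $c/w$ such vertices.

An edge of $\Gamma_h$ whose ends have different colours disagrees with one of its ends. That end is either a vertex of the kind just considered or the root, and it disagrees with only one incident edge. Hence the vertex colouring of $\Gamma_h$ has at most $c/w+1$ bichromatic edges.

To compare sizes, assign to each non-root vertex $v$ of $\Gamma_h$ the vertices created at $v$ and the interior vertices of the cable to its parent. All leaves receive equally many vertices, and so do all non-root inner vertices. For all but at most $2c$ vertices $v$, no cable at $v$ contains a cut edge, and then every vertex assigned to $v$ has the colour of $v$.

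Since $c<N$ is bounded independently of $h$, Lemma 13 shows that $f_0=f+o(1)$, where $f$ is the fraction of black leaves of $\Gamma_h$. By (12), $|1-2f|\le3r$ for large $h$. Lemma 13 with $j=1$ now gives
$$\frac cw+1\ge\log_3\frac1r-2,$$
which is the required bound. ∎
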